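\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pth}[1]{\left( #1 \right)}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Short Proof of the Refined Samuels Inequality\\ via Threshold Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a sum of independent nonnegative random variables with given means, and let $\lambda>\bE[S]$. Han and Nie \cite{HN} found the best lower bound on $\bP(S<\lambda)$ in terms of the means and $\bE[S\mid S<\lambda]$, strengthening the inequality conjectured by Samuels and proved by Ling \cite{Ling}. This note gives a short elementary proof of their bound. We remove the summands one at a time, in any order, and shift the threshold as we go. Each step uses only an average, Jensen's inequality and a tangent line, and applies directly to arbitrary distributions. The argument also recovers the equality cases.
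\end{abstract}

\section{Introduction}

How unlikely can it be for a sum of independent nonnegative random variables to stay below a level that exceeds its mean? Throughout this note, $X_1,\dots,X_n$ are independent and nonnegative, their means are $0\le\mu_1\le\dots\le\mu_n<\infty$, and $\delta>0$. We write
\[
S:=\sum_{i=1}^nX_i,\qquad \lambda:=\delta+\sum_{i=1}^n\mu_i.
\]
The answer was predicted by Samuels \cite{Samuels} in 1966 and confirmed by Ling in 2026.

\begin{thm}[Ling \cite{Ling}]\label{thm:samuels}
With $D_k:=\delta+\sum_{i=k}^n\mu_i$, we have
\[
\bP(S<\lambda)\ge\min_{1\le k\le n}\prod_{i=k}^n\pth{1-\frac{\mu_i}{D_k}}.
\]
\end{thm}

The case of equal means contains Feige's conjecture \cite{Feige}, whose case $\delta=1$ had been settled shortly before in \cite{Fu,NW}. Han and Nie then strengthened Theorem~\ref{thm:samuels} by taking into account how far below $\lambda$ the sum falls. The event $\{S<\lambda\}$ has positive probability because $\bE[S]<\lambda$, so we may define
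\[
E:=\bE[S\mid S<\lambda]\in\Big[0,\sum_{i=1}^n\mu_i\Big],\qquad r:=\lambda-E\ge\delta.
\]
Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Han and Nie \cite{HN}]\label{thm:refined}
Let $K\in\{1,\dots,n\}$ be minimal with $\sum_{i=1}^K\mu_i\ge E$. Then
\[
\bP(S<\lambda)\ge B:=\pth{1-\frac{\sum_{i=1}^K\mu_i-E}{r}}\prod_{i=K+1}^n\pth{1-\frac{\mu_i}{r}}.
\]
\end{thm}

Equivalently, $B=\prod_{i=1}^n(1-z_i^*/r)$, where
\[
z^*:=\Big(0,\dots,0,\ \sum_{i=1}^K\mu_i-E,\ \mu_{K+1},\dots,\mu_n\Big)\in\bR^n
\]
has nonnegative entries with sum $r-\delta$. We also reprove their description of the extremal distributions.

\begin{thm}[Han and Nie \cite{HN}]\label{thm:equality}
We have $\bP(S<\lambda)=B$ exactly when at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $S\le\lambda$ almost surely;
\item for some $\alpha_1,\dots,\alpha_n\ge0$, the vector $(\mu_i-\alpha_i)_{i=1}^n$ is a permutation of $z^*$, and $X_i\in\{\alpha_i,\alpha_i+r\}$ almost surely for every $i$.
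\end{enumerate}
\end{thm}

For unit means, Theorem~\ref{thm:refined} becomes the refined Feige inequality of \cite{HN}.

\begin{corollary}
If $\mu_1=\dots=\mu_n=1$, then
\[
\bP(S<n+\delta)\ge\pth{1-\frac{\lceil E\rceil-E}{r}}\pth{1-\frac1r}^{n-\lceil E\rceil}.
\]
\end{corollary}

The earlier proofs of Theorems~\ref{thm:samuels} and~\ref{thm:refined} keep the threshold fixed and search for a summand that can be lowered without decreasing $r$. Ling \cite{Ling} reduces to two-point distributions, and finds such a summand by expanding the conditional variance of the sum into covariances. Milojevi\'c and Sudakov \cite{MS} give a short version of this argument for Feige's inequality. The two-point reduction need not preserve $E$, and Han and Nie \cite{HN} work with general distributions instead. They lower the summands by truncations called cap moves. Their proof requires an integral representation of the covariances, a possibly infinite sequence of nearly optimal moves, and an analysis of the limiting state. Chi, Sun and Wang \cite{CSW} use truncations of the same kind for finitely supported variables.

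Here we keep $r$ fixed and move the threshold. Any summand can then be removed, so there is nothing to search for. The proof takes $n$ steps, and it needs no two-point reduction, truncation, covariance identity or passage to a limit.

Several ingredients are inherited. The parameter $r$, and the plan of dividing $r-\delta$ among the summands, come from \cite{Ling}. The use of $\bE[(\lambda-S)_+]$, the form of the product bound in Lemma~\ref{lem:product}, and its optimization by majorization come from \cite{HN}. What is new is the way the product bound is proved.

Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:refined} and~\ref{thm:equality}. For completeness, Section~\ref{sec:samuels} recalls from \cite{HN} how Theorem~\ref{thm:samuels} follows.

\paragraph{AI disclosure.} The new argument and the text of this note were produced by Claude, an AI model.

\section{Proofs of Theorem~\ref{thm:refined} and Theorem~\ref{thm:equality}}\label{sec:proofs}

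Put $p:=\bP(S<\lambda)$ and $x_+:=\max(x,0)$. For $0\le k\le n$ and $t\in\bR$, let
\[
T_k:=\sum_{i=1}^k(X_i-\mu_i),\qquad p_k(t):=\bP(T_k<t),\qquad F_k(t):=\bE[(t-T_k)_+].
\]
Since $T_0=0$ and $\delta-T_n=\lambda-S$, we have
\[
F_0(t)=t_+,\qquad p_n(\delta)=p,\qquad F_n(\delta)=rp.
\]
Thus $p=F_n(\delta)/F_0(r)$. We will bound this ratio by lowering the index from $n$ to $0$ while raising the threshold from $\delta$ to $r$.

For $1\le k\le n$, conditioning on $X_k$ gives
\begin{equation}\label{eq:condition}
F_k(t)=\bE[F_{k-1}(t+\mu_k-X_k)],\qquad p_k(t)=\bE[p_{k-1}(t+\mu_k-X_k)].
\end{equation}
The function $F_{k-1}$ is convex, so by Jensen's inequality, lowering the index costs nothing:
\begin{equation}\label{eq:jensen}
F_k(t)\ge F_{k-1}(t).
\end{equation}

\subsection{Deep thresholds and their existence}

We will raise the threshold only at points of the following kind.

\begin{definition}[Deep threshold]
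A real number $s$ is \emph{$k$-deep} if $F_k(s)\ge r\,p_k(s)>0$. In other words, $\bP(T_k<s)>0$ and $\bE[s-T_k\mid T_k<s]\ge r$.
\end{definition}

For example, $\delta$ is $n$-deep, and $s$ is $0$-deep if and only if $s\ge r$. If $s$ is $k$-deep and $z\ge0$, the tangent line bound $(x-z)_+\ge x_+-z\mathbf 1_{\{x>0\}}$ at $x=s-T_k$ gives
\begin{equation}\label{eq:tangent}
F_k(s-z)\ge F_k(s)-z\,p_k(s)\ge\pth{1-\frac zr}F_k(s).
\end{equation}
The key observation is that after removing $X_k$, we can find a new deep threshold without moving up by more than $\mu_k$.

\begin{lemma}\label{lem:descent}
Let $1\le k\le n$. If $s$ is $k$-deep, then some $s'\le\min(s+\mu_k,\,r)$ is $(k-1)$-deep.
\end{lemma}

\begin{proof}
Let $W:=s+\mu_k-X_k$, so that $W\le s+\mu_k$. By \eqref{eq:condition},
\[
\bE[F_{k-1}(W)-r\,p_{k-1}(W)]\ge0\qquad\text{and}\qquad\bE[p_{k-1}(W)]>0.
\]
The event $\{p_{k-1}(W)>0\}$ therefore has positive probability. The first integrand vanishes outside this event, so it cannot be negative everywhere on it. Hence some value $w\le s+\mu_k$ of $W$ is $(k-1)$-deep.

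The number $r$ is $(k-1)$-deep as well: \eqref{eq:jensen} gives $F_{k-1}(r)\ge F_0(r)=r\ge r\,p_{k-1}(r)$, and $F_{k-1}(r)>0$ implies $p_{k-1}(r)>0$. Take $s':=\min(w,r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refined}}

\begin{lemma}\label{lem:product}
There are $z_k\in[0,\mu_k]$ with $\sum_{k=1}^nz_k=r-\delta$ and $p\ge\prod_{k=1}^n(1-z_k/r)$.
\end{lemma}

\begin{proof}
Start from $s_n:=\delta$. For $k=n,\dots,1$, use Lemma~\ref{lem:descent} to choose a $(k-1)$-deep number $s_{k-1}\le\min(s_k+\mu_k,r)$. Consider the running maxima and their increments,
\[
t_k:=\max(s_k,\dots,s_n)\quad(0\le k\le n),\qquad z_k:=t_{k-1}-t_k\quad(1\le k\le n).
\]
We have $t_n=\delta$. We also have $t_0=r$, because every $s_k$ is at most $r$ and the $0$-deep number $s_0$ is at least $r$. So the $z_k$ sum to $r-\delta$. Moreover, $t_{k-1}=\max(s_{k-1},t_k)$ lies between $t_k$ and $t_k+\mu_k$, so $z_k\in[0,\mu_k]$.

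For every $1\le k\le n$,
\begin{equation}\label{eq:step}
F_k(t_k)\ge F_{k-1}(t_k)\ge\pth{1-\frac{z_k}{r}}F_{k-1}(t_{k-1}).
\end{equation}
The first inequality is \eqref{eq:jensen}. The second is trivial if $z_k=0$. If $z_k>0$, then $t_{k-1}=s_{k-1}$ is $(k-1)$-deep, and it is an instance of \eqref{eq:tangent}. The factors $1-z_k/r$ are positive since $z_k\le r-\delta$, so we may chain these inequalities:
\[
rp=F_n(t_n)\ge F_0(t_0)\prod_{k=1}^n\pth{1-\frac{z_k}{r}}=r\prod_{k=1}^n\pth{1-\frac{z_k}{r}}.\qedhere
\]
\end{proof}

The ordering of the means has played no role so far. It enters when we minimize the product, which we do as in \cite{HN}. Recall that $x\in\bR^n$ \emph{majorizes} $y\in\bR^n$ if the two vectors have the same sum and, for each $j$, the sum of the $j$ largest entries of $x$ is at least that of $y$. Karamata's inequality \cite[Chapter~3]{MOA} says that in this case $\sum_i\phi(y_i)\ge\sum_i\phi(x_i)$ for any strictly concave $\phi$ on an interval containing all the entries, with equality only if $y$ is a permutation of $x$.

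\begin{lemma}\label{lem:majorize}
If $z_i\in[0,\mu_i]$ for all $i$ and $\sum_{i=1}^nz_i=r-\delta$, then $\prod_{i=1}^n(1-z_i/r)\ge B$, with equality only if $z$ is a permutation of $z^*$.
\end{lemma}

\begin{proof}
The entries of $z^*$ are nondecreasing, since $0\le z_K^*\le\mu_K$. The last $j$ of them sum to $\mu_{n-j+1}+\dots+\mu_n$ if $j\le n-K$, and to $r-\delta$ otherwise. Both numbers are upper bounds for the sum of any $j$ entries of $z$, so $z^*$ majorizes $z$. Apply Karamata's inequality to $\phi(x)=\log(1-x/r)$ on $[0,r)$.
\end{proof}

Lemmas~\ref{lem:product} and~\ref{lem:majorize} give $p\ge B$, which is Theorem~\ref{thm:refined}. \qed

\subsection{Proof of Theorem~\ref{thm:equality}}

Sufficiency is checked as in \cite{HN}. Since $rp=\bE[(\lambda-S)_+]=\delta+\bE[(S-\lambda)_+]$, condition~(a) holds if and only if $p=\delta/r$. On the other hand, $p\ge B\ge1-\sum_iz_i^*/r=\delta/r$. So (a) implies $p=B$. Under (b), the $\alpha_i$ sum to $E=\lambda-r$, so $S<\lambda$ precisely when $X_i=\alpha_i$ for all $i$. This has probability $\prod_i(1-(\mu_i-\alpha_i)/r)=B$.

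For necessity, suppose that $p=B$ and that (a) fails. Then $\mu_n>0$. Also $K<n$, since $K=n$ would give $B=\delta/r$. Put
\[
\alpha_i:=\essinf X_i,\qquad a_i:=\mu_i-\alpha_i,\qquad m_k:=\essinf T_k=-(a_1+\dots+a_k).
\]
Because $F_k(s)\le(s-m_k)p_k(s)$, the set of $k$-deep numbers is
\[
\{s\ge m_k+r:\ F_k(s)\ge r\,p_k(s)\}.
\]
This set contains $r$, and it is closed because $F_k$ is continuous and $p_k$ is lower semicontinuous. In the proof of Lemma~\ref{lem:product} we may therefore take $s_k$ to be the \emph{least} $k$-deep number for each $k<n$. Note that $t_k\ge s_k\ge m_k+r$ for all $k$.

Since $p=B$, both inequalities in \eqref{eq:step} are equalities for every $k$, and $z$ is a permutation of $z^*$. In particular $z_\ell=\mu_n$ for some $\ell$, which forces $z_\ell=\mu_\ell\in(0,r)$. We show by induction that
\begin{equation}\label{eq:rigid}
t_k=m_k+r\quad\text{and}\quad t_k\in\supp T_k\qquad(\ell\le k\le n),
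\end{equation}
where $\supp$ denotes the closed support of the distribution.

\paragraph{The case $k=\ell$.} Let $u:=t_{\ell-1}=t_\ell+\mu_\ell$ and $g:=F_{\ell-1}-r\,p_{\ell-1}$. As $z_\ell>0$, we have $u=s_{\ell-1}\le s_\ell+\mu_\ell$. Hence $t_\ell=s_\ell$ is $\ell$-deep, and \eqref{eq:condition} gives $\bE[g(u-X_\ell)]\ge0$. Now $g=0$ on $(-\infty,m_{\ell-1}]$, and $g<0$ on $(m_{\ell-1},u)$ by the minimality of $s_{\ell-1}$. Also $g(u)=0$, because \eqref{eq:tangent} was applied at $u$ with $z_\ell>0$ and gave equality. It follows that, almost surely,
\[
X_\ell=0\qquad\text{or}\qquad X_\ell\ge u-m_{\ell-1}\ge r.
\]
In the second case $F_{\ell-1}(u-X_\ell)=0$, so $F_\ell(t_\ell)=\bP(X_\ell=0)F_{\ell-1}(u)$. Equality in \eqref{eq:step} then gives $\bP(X_\ell>0)=\mu_\ell/r\in(0,1)$. As $\bE[X_\ell]=\mu_\ell$, we conclude that $\supp X_\ell=\{0,r\}$ and $u-m_{\ell-1}=r$. Thus $t_\ell=m_{\ell-1}+(r-\mu_\ell)$ lies in $\supp T_\ell$ and equals $m_\ell+r$.

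\paragraph{The case $k>\ell$.} Assume \eqref{eq:rigid} for $k-1$. Then $z_k=t_{k-1}-t_k\le m_{k-1}-m_k=a_k$. Suppose that $z_k<a_k$. The variable $W:=t_k+\mu_k-X_k$ has mean $t_k$ and essential supremum $t_k+a_k>t_{k-1}\ge t_k$. So it is not constant, and
\[
\essinf W<t_k\le t_{k-1}<\esssup W.
\]
Equality in Jensen's inequality $\bE[F_{k-1}(W)]\ge F_{k-1}(t_k)$ makes $F_{k-1}$ affine on $(\essinf W,\esssup W)$. Its left derivative $p_{k-1}$ is then constant near $t_{k-1}$, contrary to $t_{k-1}\in\supp T_{k-1}$. Hence $t_k=t_{k-1}-a_k$. Since $-a_k\in\supp(X_k-\mu_k)$, this proves \eqref{eq:rigid} for $k$.

\paragraph{Conclusion.} For $k=n$, \eqref{eq:rigid} says that $\sum_ia_i=r-\delta$, or equivalently $E=\sum_i\alpha_i=\essinf S$. This is the terminal state of \cite{HN}, and we finish in the same way. Up to a null set, $\{S<\lambda\}$ is the event that $X_i=\alpha_i$ for all $i$. As this event has positive probability, independence shows that no $X_i$ has mass in $(\alpha_i,\alpha_i+r)$. Markov's inequality for each $X_i-\alpha_i$, followed by Lemma~\ref{lem:majorize}, gives
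\[
p=\prod_{i=1}^n\bP(X_i-\alpha_i<r)\ge\prod_{i=1}^n\pth{1-\frac{a_i}{r}}\ge B=p.
\]
All factors are positive, so each use of Markov's inequality is tight, which means that $X_i-\alpha_i\in\{0,r\}$ almost surely. Lemma~\ref{lem:majorize} is tight too, so $(a_i)_{i=1}^n$ is a permutation of $z^*$. This is condition~(b). \qed

\section{Theorem~\ref{thm:refined} implies Theorem~\ref{thm:samuels}}\label{sec:samuels}

It remains to eliminate $E$ from the bound. We use the log-concavity argument of \cite[Section~3]{HN}.

\begin{proof}[Proof of Theorem~\ref{thm:samuels}]
Let $Q_k:=\prod_{i=k}^n(1-\mu_i/D_k)$, and set $D_{n+1}:=\delta$ and $Q_{n+1}:=1$. The choice of $K$ gives $D_{K+1}\le r\le D_K$, and $z_K^*=r-D_{K+1}$. Therefore $B=f(1/r)$, where
\[
f(v):=D_{K+1}\,v\prod_{i=K+1}^n(1-\mu_iv).
\]
On $[1/D_K,1/D_{K+1}]$, the function $f$ is a product of positive affine functions. It is thus log-concave and attains its minimum at an endpoint. Its values at the endpoints are $Q_K$ and $Q_{K+1}$. Since $Q_{n+1}\ge Q_n$, we obtain
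\[
\bP(S<\lambda)\ge B\ge\min(Q_K,Q_{K+1})\ge\min_{1\le k\le n}Q_k.\qedhere
\]
\end{proof}

\end{document}
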